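\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\rank}{rank}

\title{A gap in the growth of linear semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We prove that a finitely generated semigroup $S$ of matrices over a field either has polynomial growth, or satisfies
\[
 \gamma_S(n)\ge \exp\bigl(c\,n^{1/3}/\log^2 n\bigr)
\]
for some $c>0$ and all large $n$. In positive characteristic the bound improves to $\exp(c\sqrt n)$. For $2\times2$ matrices, and for semigroups of complex matrices with real eigenvalues, it improves to $\exp(c\sqrt{n/\log n})$. The last two bounds are best possible.
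\end{abstract}

\section{Introduction}

The growth function of a finitely generated semigroup counts the elements that are products of at most $n$ generators. Grigorchuk's Gap Conjecture predicts that a group growing more slowly than $\exp(\sqrt n)$ has polynomial growth. Its weak form predicts the same with $\exp(n^\beta)$, for some absolute constant $\beta>0$; see~\cite{Gri14}. There is no such gap for arbitrary semigroups~\cite{Tro}, nor for semigroups defined by Mealy automata, which can grow like $n^{c\log n}$~\cite{RS}.

Finitely generated semigroups of invertible matrices have polynomial or exponential growth~\cite{OS}. Singular matrices behave differently: Okni\'nski~\cite{Okn93} found semigroups of $2\times 2$ integer matrices of intermediate growth, and these were studied further by Nathanson~\cite{Nat99,Nat06}. Grigorchuk, who had described the cancellative semigroups of polynomial growth~\cite{Gri88}, asked whether the growth of a matrix semigroup can lie strictly between polynomial and $\exp(\sqrt n)$. Lavrik-M\"annlin~\cite{LM} showed that one of Okni\'nski's semigroups has this property; its growth order is $[\exp\sqrt{n/\log n}\,]$. That example leaves Grigorchuk's question open in positive characteristic. It also leaves open whether linear semigroups have any gap at all. Okni\'nski~\cite{Okn96} gave a necessary condition and a sufficient condition for polynomial growth, and Ced\'o and Okni\'nski~\cite{CO} studied the boundary with exponential growth. We know of no earlier lower bound that applies to all linear semigroups of superpolynomial growth.

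Here we settle both questions. By Theorem~\ref{th:gap}, the weak Gap Conjecture holds for linear semigroups, with every $\beta<1/3$, whatever the field and the size of the matrices. In positive characteristic the gap extends exactly to $\exp(\sqrt n)$, so Grigorchuk's question has a negative answer there.

Our counting by partitions parallels the work of Bartholdi, Reznykov and Sushchansky~\cite{BRS} on the smallest Mealy automaton of intermediate growth. Apart from their two ends, the normal forms in its semigroup are the words
\begin{equation}\label{eq:words}
 a^{i_1}\,b\,a^{i_2}\,b\cdots b\,a^{i_k},\qquad 0\le i_1<i_2<\dots<i_k,
\end{equation}
and so its growth is governed by partitions into distinct parts. We show that words of this shape witness the superpolynomial growth of \emph{every} linear semigroup that has it. Theorem~\ref{th:structure} finds the elements $a$ and $b$. Different partitions may now give the same matrix, and Theorem~\ref{th:products} shows that many of them do not.

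Theorem~\ref{th:products} is a statement about products of terms of a linear recurrence, and may be of independent interest. Multiplicative dependence among a fixed number of terms is studied in~\cite{BHOS}; we need the number of terms to grow like a power of the indices. The main difficulty is to obtain an exponent that does not depend on the recurrence. We do this by a $p$-adic zero estimate.

One point is not resolved. In characteristic zero the best exponent of the gap lies between $1/3$ and $1/2$. We prove that it equals $1/2$ only in the two cases named in Theorem~\ref{th:gap}(3).

\section{Main results}

Let $K$ be a field with algebraic closure $\overline K$, and let $\N=\{0,1,2,\dots\}$. By a \emph{recurrence} we mean a sequence
\begin{equation}\label{eq:recurrence}
 u(i)=\sum_{j=1}^m P_j(i)\,\alpha_j^{\,i},\qquad i\in\N,
\end{equation}
where the \emph{roots} $\alpha_j\in\overline K^{\times}$ are distinct and the $P_j$ are non-zero polynomials over $\overline K$. In positive characteristic we require the $P_j$ to be constants. A recurrence is \emph{proper} if its roots generate a torsion-free group, and it is neither zero nor of the form $c\alpha^i$.

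\begin{theorem}\label{th:structure}
Let $S\subseteq M_d(K)$ be a finitely generated monoid whose growth is not polynomial. Then there are $x,a,y\in S$ such that the sequence $Q(i)=xa^iy$, $i\in\N$, is of one of the following types.
\begin{itemize}
\item[\rm(F)] The $Q(i)$ freely generate a free semigroup.
\item[\rm(U)] A homomorphism of the semigroup generated by the $Q(i)$ sends $Q(i)$ to an upper unitriangular matrix $V(i)$ over $\overline K$. The entries of $V$ are recurrences, and one of them has a root that is not a root of unity.
\item[\rm(M)] A homomorphism of the same semigroup to $(\overline K,\cdot)$ sends $Q(i)$ to $u(i)$, where $u$ is a proper recurrence. Its roots are eigenvalues of the exterior power $\Lambda^ra$, for some $r$.
\end{itemize}
\end{theorem}

For a sequence $Q$ in a semigroup, let $\pi_Q(n)$ be the number of distinct values of the products
\[
 Q(i_1)\cdots Q(i_k),\qquad k\ge1,\quad 0\le i_1<\dots<i_k,\quad \sum_j (i_j+1)\le n .
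\]

\begin{theorem}\label{th:products}
Let $u$ be a proper recurrence. There is $c>0$ such that the following hold for all large $n$.
\begin{enumerate}
\item In positive characteristic, $\pi_u(n)\ge\exp(c\sqrt n)$.
\item In characteristic zero, $\pi_u(n)\ge\exp(c\,n^{1/3}/\log^2n)$.
\item In characteristic zero, if $u$ has at most two roots, or if $u$ is a complex recurrence with real roots, then $\pi_u(n)\ge\exp(c\sqrt{n/\log n})$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:gap}
Let $S\subseteq M_d(K)$ be a finitely generated semigroup whose growth is not polynomial. There is $c>0$ such that the following hold for all large $n$.
\begin{enumerate}
\item In positive characteristic, $\gamma_S(n)\ge\exp(c\sqrt n)$.
\item In characteristic zero, $\gamma_S(n)\ge\exp(c\,n^{1/3}/\log^2n)$.
\item If $d=2$, or if $K=\mathbb C$ and all elements of $S$ have only real eigenvalues, then $\gamma_S(n)\ge\exp(c\sqrt{n/\log n})$.
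\end{enumerate}
In each case the bound is already achieved by the words~\eqref{eq:words} in two suitable elements $a,b\in S$. The growth order in {\rm(1)} is attained in every positive characteristic, and the one in {\rm(3)} is attained over $\Q$.
\end{theorem}

\begin{corollary}\label{cor:gap}
Let $S$ be a finitely generated semigroup such that $\gamma_S(n)\le\exp(n^\beta)$ for some $\beta<1/3$ and infinitely many $n$. Then the image of $S$ in every finite-dimensional representation, over any field, has polynomial growth.
\end{corollary}

For instance, the automaton semigroups of growth $n^{c\log n}$ in~\cite{RS} are not linear.

\section{Preliminaries}

The letters $c$ and $C$ denote positive constants. They may depend on the semigroup or the recurrence under study, and may change from line to line.

\subsection{Growth functions}

Let $S$ be generated by a finite set $\Sigma$. We write $\gamma_S(n)$ for the number of elements represented by words over $\Sigma$ of length at most $n$. The growth is \emph{polynomial} if $\gamma_S$ is bounded by a polynomial. Two functions $f,g$ have the same \emph{growth order} $[f]=[g]$ if $f(n)\le Cg(Cn)$ and $g(n)\le Cf(Cn)$ for large $n$. The growth order of $S$ does not depend on $\Sigma$, and is unchanged when an identity is adjoined.

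\begin{definition}
A finite set $I\subset\N$ is \emph{independent} for a sequence $Q$ if the products $\prod_{i\in J}Q(i)$, taken in increasing order of $i$, are distinct for distinct non-empty $J\subseteq I$.
\end{definition}

Subsets of independent sets are independent. An independent subset of $[0,N)$ with $\rho$ elements gives
\begin{equation}\label{eq:independent}
 \pi_Q(\rho N)\ge 2^\rho-1 .
\end{equation}

\subsection{Recurrences}

The \emph{order} of the recurrence~\eqref{eq:recurrence} is $\sum_j(\deg P_j+1)$. Polynomials in a variable $z$ act on sequences by $(zu)(i)=u(i+1)$, and the order is the degree of the minimal polynomial annihilating $u$.

\begin{lemma}\label{lem:moves}
To prove one of the bounds of Theorem~\ref{th:products} for $u$, it is enough to prove it for any one of the following: an image of $u$ under a multiplicative homomorphism; a sequence $u(i_0+qi)$ with $i_0\ge0$ and $q\ge1$; a sequence $u(i)/(\kappa\alpha^i)$ with $\kappa,\alpha\ne0$.
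\end{lemma}

\begin{proof}
The function $\pi$ of the new sequence is at most $\pi_u(n)$, $\pi_u((i_0+q)n)$ and $(n+1)^2\pi_u(n)$, respectively.
\end{proof}

The last two operations take proper recurrences to proper recurrences.

We also need several variables. Let $\Gamma\le\overline K^\times$ be torsion-free, and let $\mathcal E_k(\Gamma)$ be the $\overline K$-span of the functions
\[
 \mathbf n=(n_1,\dots,n_k)\longmapsto\prod_{j=1}^k n_j^{m_j}\gamma_j^{n_j}
\]
on $\Z^k$. Here $\gamma_j\in\Gamma$ and $m_j\in\N$, with $m_j=0$ in positive characteristic. These functions are linearly independent even on $\N^k$, because this is so for $k=1$. Hence $\mathcal E_k(\Gamma)$ is the group ring of $\Gamma^k$ over a polynomial ring or over $\overline K$. It is therefore a domain, its units are the functions $\kappa\prod\gamma_j^{n_j}$ with $\kappa\neq0$, and no non-zero element vanishes on all of $\N^k$.

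\subsection{Linear and nilpotent groups}

\begin{theorem}[\cite{OS}; see also {\cite[Chapter 6]{Okn98}}]\label{th:OS}
Let $K$ be a finitely generated field. A subsemigroup of $\GL_r(K)$ with no free subsemigroup of rank two generates a virtually nilpotent group.
\end{theorem}

A connected nilpotent linear algebraic group over $\overline K$ is the direct product, as an algebraic group, of a torus and a unipotent group~\cite[Theorem 10.6]{Bor}. Every subgroup of a finitely generated nilpotent group is finitely generated, and word length in the subgroup is bounded by a polynomial in the ambient word length~\cite{Osi}.

\begin{lemma}\label{lem:nilpotent}
Let $A$ be a subset of a finitely generated nilpotent group $L$. There are $a_1,\dots,a_k\in A$, not necessarily distinct, such that every element of $\langle A\rangle$ of length $\ell$ in $L$ equals $a_1^{n_1}\cdots a_k^{n_k}$ for some integers with $|n_j|\le(\ell+2)^C$.
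\end{lemma}

\begin{proof}
By the facts just quoted we may assume that $A$ is finite and generates $L$. We use induction on the class $s$. Let $L_s$ be the last non-trivial term of the lower central series. By induction, an element of length $\ell$ is an element of the required form times some $g\in L_s$. The length of $g$ is polynomial in $\ell$ in $L$, hence also in $L_s$. The abelian group $L_s$ is generated by the commutators $[b_1,\dots,b_s]$ with $b_j\in A$, and $[b_1,\dots,b_s]^n=[b_1^n,b_2,\dots,b_s]$. So $g$ has the required form too.
\end{proof}

\subsection{Absolute values}

Suppose that $\alpha\ne0$ lies in a finitely generated field and is not a root of unity. Then that field has an absolute value with $|\alpha|>1$. For algebraic $\alpha$ this follows from Kronecker's theorem, and for transcendental $\alpha$ one extends the degree valuation. This is the device used by Tits~\cite{Tits}.

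For a fixed absolute value on a number field, \emph{Liouville's inequality} states that $\bigl|\log|\xi|\bigr|\le C\,h(\xi)$ for $\xi\ne0$, where $h$ is the logarithmic height. We quote three further results.

\begin{theorem}[\cite{Yu}]\label{th:Yu}
Let $\alpha_1,\dots,\alpha_m\in\Z_p^\times$ be algebraic over $\Q$. There is $C$ such that
\[
 |\alpha_1^{b_1}\cdots\alpha_m^{b_m}-1|_p\ge B^{-C}
\]
whenever $B\ge2$, the $b_j$ are integers with $|b_j|\le B$, and the left-hand side is not zero.
\end{theorem}

\begin{theorem}[\cite{BEK}]\label{th:BEK}
A non-zero polynomial of degree less than $N$ with coefficients in $\{0,\pm1\}$ vanishes at $1$ to order at most $C\sqrt N$, where $C$ is absolute.
\end{theorem}

\begin{theorem}[\cite{Kap}]\label{th:Kap}
Every continuous function from a compact subset of $\F_q((t))$ to $\F_q((t))$ is a uniform limit of polynomials.
\end{theorem}

\section{The semigroup $S$}

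In this section $S\subseteq M_d(K)$ is a monoid generated by a finite set $\Sigma$. We may, and do, assume that the field $K$ is finitely generated. Let $S_r$ be the set of elements of $S$ of rank $r$.

Suppose that $\rank w=\rank w^2=r$. The matrices with the same image and kernel as $w$ then form a group $H(w)$. If $e$ is its identity, we identify $eM_d(K)e$ with $M_r(K)$, and $H(w)$ with $\GL_r(K)$.

\subsection{Normal forms}

The next proposition is an explicit form of Okni\'nski's structure theory of linear semigroups~\cite{Okn98}. Graphs and exterior powers are used in the same way in~\cite{HOPW,BHKST}.

\begin{proposition}\label{prop:normal}
Let $1\le r\le d$ and $D=\binom dr$. There are finitely many $w\in S_r$ with $w^2\in S_r$, and for each of them finite sets $X_w\subset wS$ and $Y_w\subset Sw$, with the following property. Every sequence $u_1,\dots,u_s\in S_r$ whose product has rank $r$ can be cut into at most $2D+1$ segments. Each segment $u_j,\dots,u_l$ either is a single term, or satisfies
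\begin{equation}\label{eq:normal}
 u_j\cdots u_l=u_jy_j\cdot g_j^{-1}h_j\,g_{j+1}^{-1}h_{j+1}\cdots h_{l-1}\,g_l^{-1}\cdot x_lu_l
\end{equation}
for some $w$ and some $x_i\in X_w$, $y_i\in Y_w$. Here $g_i=x_iu_iy_i$ and $h_i=x_iu_iu_{i+1}y_{i+1}$ lie in $S\cap H(w)$, and inverses are taken in $H(w)$.
\end{proposition}

\begin{proof}
Make $S_r$ a directed graph, with an edge $u\to u'$ when $uu'\in S_r$. The matrix $\Lambda^ru$ has rank one, so it equals $\xi_u\eta_u$ for a column $\xi_u$ and a row $\eta_u$ of size $D$. Thus $u\to u'$ if and only if $\eta_u\xi_{u'}\ne0$. A product of elements of $S_r$ has rank $r$ if and only if its factors form a path. Call a strongly connected component a \emph{class} if it contains a cycle, possibly a loop.

The product $w$ of the vertices of a cycle lies in the class of that cycle, and $w\to w$. Choose one such $w$ in each class. Any finite number of them can be ordered so that $w_i\to w_j$ implies $i\le j$. The matrix $(\eta_{w_i}\xi_{w_j})$ is then triangular with non-zero diagonal, and has rank at most $D$. So there are at most $D$ classes.

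Along a path $u_1\to\dots\to u_s$, the indices of the vertices in a given class form an interval. Let $i_1<i_2<\cdots$ be the indices greater than $1$ whose vertices lie in no class. The number $\eta_{u_{i_l-1}}\xi_{u_{i_j}}$ is non-zero for $l=j$. It is zero for $l>j$, since otherwise $u_{i_j}$ would lie on a cycle. So there are at most $D$ such indices. This cuts the path into at most $2D+1$ segments, each of which is a single vertex or lies in one class.

Let $u$ be in the class of $w$. Multiplying along a path from $w$ to $u$ gives $x\in S_r\cap wS$ with $x\to u$. Choose a finite set $X_w\subset S_r\cap wS$ whose rows $\eta_x$ span the same space as those of all of $S_r\cap wS$. Then $x$ can be found in $X_w$. Symmetrically, there is a finite set $Y_w\subset S_r\cap Sw$, independent of $u$, containing some $y$ with $u\to y$. An element of rank $r$ in $wSw$ lies in $H(w)$, so $g_i,h_i\in H(w)$.

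We claim that $u=uy\,(xuy)^{-1}xu$. Write $u=AB$, and write the identity of $H(w)$ as $A_0B_0$, where $A,A_0$ are $d\times r$, $B,B_0$ are $r\times d$, and $B_0A_0=1$. Then $xuy=A_0(B_0xA)(ByA_0)B_0$, and both brackets are invertible. Hence $(xuy)^{-1}=A_0(ByA_0)^{-1}(B_0xA)^{-1}B_0$, and the claim follows. Multiplying these identities for $u_j,\dots,u_l$ gives~\eqref{eq:normal}.
\end{proof}

\subsection{Patterns}

\begin{definition}
A \emph{pattern} is a map $P\colon\Z^k\to M_d(K)$, $k\ge0$, of the form
\[
 P(\mathbf n)=s_0\,a_1^{n_1}s_1\cdots a_k^{n_k}s_k ,
\]
where $s_j,a_j\in S$, $\rank a_j=\rank a_j^2$, and the powers of $a_j$ are taken in the group $H(a_j)$. We write $|\mathbf n|=\max_j|n_j|$.
\end{definition}

A product of patterns in disjoint variables is a pattern. For $q\ge1$, the substitutions $n_j=b_j+qn_j'$, with $1\le b_j\le q$, split a pattern into finitely many patterns in the elements $a_j^q$. For suitable $q$ the non-zero eigenvalues of the $a_j^q$ generate a torsion-free group $\Gamma$, and in positive characteristic the $a_j^q$ are diagonalizable over $\overline K$. The new patterns then have two properties:
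\begin{itemize}
\item their entries lie in $\mathcal E_k(\Gamma)$;
\item their values on $\N^k$ are unchanged if zeroth powers are read as the identity matrix.
\end{itemize}
We call such patterns \emph{reduced}. A reduced pattern maps $\N^k$ into $S$. If all its variables but one are frozen at values in $\N$, it becomes a sequence $xa^iy$ with $x,a,y\in S$.

\begin{proposition}\label{prop:group}
Suppose that $S$ has no sequence $xa^iy$ of type {\rm(F)}, {\rm(U)} or {\rm(M)}. Let $w,w^2\in S_r$ with $r\geq1$, let $e$ be the identity of $H(w)$, and put $T=S\cap H(w)$. Let $\mathcal P$ be a finite set of patterns with values in $eM_d(K)e$. Then there is a finite set $\mathcal P'$ of patterns with the following property. Every non-empty product of at most $\ell$ factors $P(\mathbf n)^{\pm1}$, with $P\in\mathcal P$, $|\mathbf n|\le\ell$ and $P(\mathbf n)\in T$, equals $P'(\mathbf n')$ for some $P'\in\mathcal P'$ and $|\mathbf n'|\le(\ell+2)^C$.
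\end{proposition}

\begin{proof}
We may assume that the patterns in $\mathcal P$ are reduced. Determinants are taken in $M_r(K)$. We discard the patterns whose determinant is identically zero.

\emph{Step 1: determinants.} Let $P\in\mathcal P$, and suppose that $\det P$ is not a unit of $\mathcal E_k(\Gamma)$. Then for some $j$ its expansion in the functions $n_j^m\gamma^{n_j}$ has at least two terms, or has a term with $m>0$. The coefficients of this expansion are non-zero elements of the domain $\mathcal E_{k-1}(\Gamma)$, so at some point of $\N^{k-1}$ none of them vanishes. Freezing the other variables there gives a sequence $Q(i)=xa^iy$ whose determinant is a proper recurrence. This determinant is the trace of $\Lambda^rQ(i)$, so its roots are eigenvalues of $\Lambda^ra$. Thus $Q$ has type (M), which is excluded.

Therefore $\det P$ is a unit. It follows that $P(\Z^k)\subset\GL_r(K)$, that $P(\N^k)\subset T$, and that $f\circ P\in\mathcal E_k(\Gamma)$ for every regular function $f$ on $\GL_r$.

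\emph{Step 2: the identity component.} If $a,b\in S$ generated a free semigroup of rank two, the sequence $ba^ib$ would have type (F). By Theorem~\ref{th:OS}, $T$ therefore generates a virtually nilpotent group. Let $G$ be its Zariski closure in $\GL_r(\overline K)$. The identity component $G^\circ$ is nilpotent. The kernel of $f\mapsto f\circ P$ is a prime ideal. It contains the ideal of $G$, because $P(\N^k)\subset G$. Hence $P(\Z^k)$ lies in a single coset of $G^\circ$.

The image of $T$ in the finite group $G/G^\circ$ is a generating subsemigroup, so it is the whole group. Choose coset representatives $t_1,\dots,t_m\in T$, with $t_1\in G^\circ$. For each $P$ and $i$ there is a unique $j$ such that $t_iPt_j^{-1}$ has values in $G^\circ$, and
\[
 t_iPt_j^{-1}=(t_iPt_j^{m-1})(t_j^m)^{-1}.
\]
Let $\mathcal P^\circ$ consist of these reduced patterns $t_iPt_j^{m-1}$ and of the constants $t_1$ and $t_j^m$. All of them have values in $G^\circ$. Insert coset representatives between the factors of a product as in the statement. The product then takes the form $g\,t_j$, where $g$ is a product of at most $2\ell+1$ factors $P(\mathbf n)^{\pm1}$ with $P\in\mathcal P^\circ$, $|\mathbf n|\le\ell$ and $P(\mathbf n)\in T$.

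\emph{Step 3: semisimple and unipotent parts.} Write $G^\circ=G_s\times G_u$. Represent the torus $G_s$ by diagonal matrices, and the unipotent group $G_u$ by upper unitriangular ones. For $P\in\mathcal P^\circ$, the entries of the components $P_s$ and $P_u$ lie in $\mathcal E_k(\Gamma)$. The diagonal entries of $P_s$ are units, so $P_s(\mathbf n)=\delta_0\delta_1^{n_1}\cdots\delta_k^{n_k}$ for fixed diagonal matrices $\delta_j$.

Suppose that an entry of $P_u$ involves $\gamma^{n_j}$ with $\gamma\ne1$. Freezing the other variables as in Step~1 then gives a sequence of type (U). So the entries of $P_u$ are polynomials in $\mathbf n$. By row reduction, $P_u(\mathbf n)$ is a fixed product of elementary upper unitriangular matrices with polynomial entries. Each of these is a product of fixed elementary matrices raised to monomials in $\mathbf n$.

Consequently all values $P(\mathbf n)$, for $P\in\mathcal P^\circ$, lie in one finitely generated subgroup $L$ of the direct product of the diagonal and unitriangular groups. The group $L$ is nilpotent, and the length of $P(\mathbf n)$ in $L$ is bounded by a polynomial in $|\mathbf n|$.

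\emph{Step 4: conclusion.} Let $A\subset L$ be the set of those values of patterns of $\mathcal P^\circ$ that lie in $T$. The element $g$ of Step~2 lies in $\langle A\rangle$, and its length in $L$ is polynomial in $\ell$. By Lemma~\ref{lem:nilpotent}, we may take for $\mathcal P'$ the patterns $a_1^{n_1}\cdots a_k^{n_k}t_j$, $1\le j\le m$, for suitable $a_1,\dots,a_k\in A$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:structure}}

Suppose that $S$ has no sequence of type (F), (U) or (M). Call a set of words over $\Sigma$ \emph{tame} if there are finitely many patterns and a constant $C$ such that each word of length $\ell$ in the set has the value $P(\mathbf n)$, for one of these patterns and some $|\mathbf n|\le(\ell+2)^C$. If the set of all words is tame, then $S$ has polynomial growth. The words of rank $0$ have only one value. It is therefore enough to prove, by downward induction on $r\ge1$, that the words of rank at least $r$ form a tame set. For $r=d+1$ there is nothing to prove.

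Assume that the words of rank greater than $r$ form a tame set. A \emph{block} is a non-empty word of rank $r$ whose non-empty proper prefixes have larger rank. A block is a letter, possibly preceded by a word of rank greater than $r$. So the blocks form a tame set.

Every factor of a word of rank $r$ has rank at least $r$. Reading a non-empty word of rank $r$ and length $\ell$ from the left, we can therefore write it as $u_1\cdots u_s\,v$, where the $u_i$ are blocks, and $v$ is empty or has rank greater than $r$. Apply Proposition~\ref{prop:normal} to the values of the $u_i$.

Consider a segment~\eqref{eq:normal}. Its elements $g_i$ and $h_i$ are values of patterns $xP_1y$ and $xP_1P_2y$ at points of size polynomial in $\ell$. Here $x\in X_w$, $y\in Y_w$, and $P_1,P_2$ are among the patterns for blocks. These finitely many patterns have values in $eM_d(K)e$, where $e$ is the identity of $H(w)$. By Proposition~\ref{prop:group}, the middle factor of~\eqref{eq:normal} is a value of one of finitely many patterns, again at a point of polynomial size. The same holds for $u_jy_j$, for $x_lu_l$, for single blocks, and for $v$. The whole word is a product of a bounded number of such factors. Hence the words of rank $r$ form a tame set.
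\qed

\section{Growth functions}

We now bound $\pi_Q$ from below for the sequences supplied by Theorem~\ref{th:structure}.

\subsection{Unitriangular matrices}

\begin{proposition}\label{prop:unipotent}
If $V$ is as in {\rm(U)}, then $\pi_V(n)\ge\exp(c\sqrt n)$ for large $n$.
\end{proposition}

\begin{proof}
Let the matrices have size $r$, and let $\alpha$ be a root of an entry that is not a root of unity. On the field generated by all roots and coefficients, choose an absolute value with $|\alpha|>1$. For a unitriangular matrix $W$ put $\|W\|=\max_{k<l}|W_{kl}|^{1/(l-k)}$. Expanding the entries of products and inverses as sums over chains of indices gives
\begin{equation}\label{eq:gauge}
 \|W_1^{\pm1}\cdots W_s^{\pm1}\|\le C_0\bigl(\|W_1\|+\dots+\|W_s\|\bigr),
\end{equation}
where $C_0$ depends only on $r$.

The entries of $V$ are annihilated by a common monic polynomial, of degree $D$ say. Hence $\|V(i)\|\le C_1\max_{j<i}\|V(j)\|$ for $i\ge D$. A suitable polynomial in the shift takes one of the entries to $\alpha^i$. Hence $\max_{j\le i}\|V(j)\|$ grows at least exponentially.

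Take $A$ larger than $1+2C_0C_1$, than $C_1$, and than all $\|V(i)\|$ with $i<D$. For $j\ge1$ let $i_j$ be the least index with $\|V(i_j)\|\ge A^j$. Then $i_j\le Cj$ and $\|V(i_j)\|<C_1A^j$, so $i_1<i_2<\cdots$.

Suppose that two different subsets of $\{i_1,\dots,i_\rho\}$ give the same product, and let $i_j$ be the largest index at which they differ. After cancellation, $V(i_j)=W^{-1}W'$, where $W$ and $W'$ are products over subsets of $\{i_1,\dots,i_{j-1}\}$. Then~\eqref{eq:gauge} gives $A^j\le2C_0C_1A^j/(A-1)$, which is false. So $\{i_1,\dots,i_\rho\}$ is independent for every $\rho$, and~\eqref{eq:independent} applies.
\end{proof}

\subsection{Positive characteristic}

\begin{proof}[Proof of Theorem~\ref{th:products}(1)]
Write $u(i)=\sum_{j=1}^m c_j\alpha_j^i$, with $m\ge2$. We use Lemma~\ref{lem:moves} freely, first to arrange that $c_1=\alpha_1=1$.

The field generated by the $c_j$ and $\alpha_j$ is finitely generated and infinite. It is therefore imperfect, and has a non-zero derivation $\partial$. This derivation cannot kill all the $c_j$ and all the $c_j\alpha_j$. Let $p$ be the characteristic. After replacing $u(i)$ by $u(pi)$ or $u(pi+1)$, we have $\partial\alpha_j=0$ for all $j$, $\partial c_1=0$, and $\partial c_j\ne0$ for some $j$. These conditions persist on passing to an arithmetic progression. They imply that the sequence $\partial u(i)=\sum_j(\partial c_j)\alpha_j^i$ is not proportional to $u$. After a shift we may also assume that $u(0)\ne0$.

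The ring generated by the $c_j$, $\partial c_j$, $\alpha_j^{\pm1}$ and $u(0)^{-1}$ embeds in $O=\F_q[[t]]$ for some $q$. Indeed, after inverting one element it is \'etale over a polynomial ring over $\F_p$. Map it to a finite field $\F_q$, lift the variables to algebraically independent power series, and apply Hensel's lemma. Let $v$ be the valuation of $\F_q((t))$.

Replacing $u(i)$ by $u((q-1)i)$, we may assume that all $\alpha_j$ lie in $X=1+tO$. Then $w(i)=1-u(i)/u(0)$ lies in $tO$. The sequence
\[
 F(i)=\frac{\partial u(i)}{u(i)}=\frac{\partial u(i)}{u(0)}\sum_{l\ge0}w(i)^l
\]
is not constant. It is a uniform limit of $O$-linear combinations of sequences $g^i$ with $g\in X$. So the linear functional $\mu$ on $\F_q((t))[z]$ defined by $\mu(z^i)=F(i)$ satisfies $|\mu(f)|\le\max_X|f|$. By Theorem~\ref{th:Kap} it extends, with the same bound, to all continuous functions on $X$.

For $a\ge1$ let $\chi_a$ be the indicator function of $X_a=\{g\in X:v(g-1)=a\}$. Since $F$ is not constant, $\mu((z-1)^j)\ne0$ for some $j\ge1$. The series $\sum_a(z-1)^j\chi_a$ converges uniformly to $(z-1)^j$. Hence there is a least $a$ for which $\mu$ is non-zero on the functions supported in $X_a$. Put $\eta=t^{-a}(z-1)$. By the choice of $a$,
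\[
 \mu(\eta^j)\equiv\mu(\eta^j\chi_a)\pmod{t^j}.
\]

By Theorem~\ref{th:Kap} again, $\mu(\eta^{j_0}\chi_a)\ne0$ for some $j_0$. Let $b$ be its valuation, and put $M=(q-1)p^s$ with $p^s>b$. On $X_a$ the function $\eta$ takes unit values, so $\eta^M\equiv1\pmod{t^{b+1}}$ there. It follows that
\[
 v\bigl(\mu((z-1)^j)\bigr)=aj+b\qquad\text{for all large }j\equiv j_0\pmod M .
\]
These elements have distinct valuations, so they are linearly independent over $\F_p$. The $j$-th one lies in the $\F_p$-span of $F(0),\dots,F(j)$. For large $N$ there is therefore a set $I\subset[0,N)$, with $|I|\ge cN$, on which the $F(i)$ are linearly independent over $\F_p$. The logarithmic derivative takes products to sums, so $I$ is independent for $u$. We conclude by~\eqref{eq:independent}.
\end{proof}

\subsection{Characteristic zero: separated roots}

\begin{lemma}\label{lem:specialize}
A proper recurrence in characteristic zero has an image under a ring homomorphism that is a recurrence over $\overline\Q$, with the same number of roots and the same degrees $\deg P_j$, in which no ratio of two distinct roots is a root of unity. If the recurrence is complex with real roots, the image may be chosen so that its roots have distinct complex absolute values.
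\end{lemma}

\begin{proof}
Let $R$ be the $\Q$-algebra generated by the roots and coefficients. By Noether normalization there is $D$ such that each non-zero element of $R$ survives under some homomorphism to a number field of degree at most $D$. All roots of unity in such fields have order dividing a fixed integer $M$. Apply this to the product of the $\alpha_j$, the leading coefficients of the $P_j$, and the $\alpha_j^M-\alpha_l^M$ with $j\ne l$.

Distinct real roots in a torsion-free group have distinct absolute values. The algebraic points of $\operatorname{Spec}R$ are dense among its complex points in the usual topology. For the last claim, take one close to the given point.
\end{proof}

\begin{proposition}\label{prop:separated}
Let $u$ be a non-zero recurrence over a number field, not of the form $c\alpha^i$. Suppose that its roots have pairwise distinct absolute values at some place. Then $\pi_u(n)\ge\exp(c\sqrt{n/\log n})$ for large $n$.
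\end{proposition}

\begin{proof}
By~\eqref{eq:independent}, it is enough to find, for all large $N$, an independent subset of $[0,2N)$ with at least $cN/\log N$ elements.

Suppose first that there is one root. We use a prime-counting argument of the kind found in~\cite{DZ}. Applying Lemma~\ref{lem:moves} and the norm to $\Q$, we may assume that $u$ is a non-constant polynomial over $\Z$ with no zero in $\N$. By the prime ideal theorem, $u$ has a zero modulo at least $cN/\log N$ of the primes in $(\sqrt N,N]$. For each such prime, mark the least $i$ for which it divides $u(i)$; then $i<N$. Each $u(i)$ with $i<N$ has a bounded number of prime factors above $\sqrt N$, so at least $cN/\log N$ indices are marked. The value at a marked index has a prime factor dividing no earlier value. Hence the marked indices are independent.

Now suppose that there are several roots. We may assume that $\alpha_1=1>|\alpha_2|>\cdots$. For large $i$ write $u(i)=P_1(i)(1+\varepsilon_i)$. By Liouville's inequality, $\log|\varepsilon_i|=-\theta i+O(\log i)$ with $\theta>0$. Let $I$ be the set of multiples of $\lceil A\log N\rceil$ in $[N,2N)$, where $A$ is a large constant. From one element of $I$ to the next, $|\varepsilon_i|$ decreases by a factor of at least $N$.

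Suppose that $\prod_{i\in I}u(i)^{e_i}=1$, with $e_i\in\{0,\pm1\}$ not all zero, and put
\[
 \xi=\prod_{i\in I}P_1(i)^{-e_i}=\prod_{i\in I}(1+\varepsilon_i)^{e_i}.
\]
In the second product the first non-trivial factor dominates, so $0<|\xi-1|\le\exp(-\theta N/2)$. The first product shows that $h(\xi-1)=O(N/A)$. For large $A$ this contradicts Liouville's inequality. So $I$ is independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:products}(3)]
Apply Lemma~\ref{lem:specialize} and then Proposition~\ref{prop:separated}. If there are two roots, their ratio is not a root of unity, so some place separates them.
\end{proof}

\subsection{Characteristic zero: a zero estimate}

In general no place separates the roots. We use instead Skolem's method of $p$-adic interpolation.

By Lemmas~\ref{lem:moves} and~\ref{lem:specialize} and Proposition~\ref{prop:separated}, it remains to treat a proper recurrence $u$ over a number field, with $m\ge2$ roots and with $u(0)=1$. Choose a large prime $p$ that splits completely in this field. Embed the field in $\Q_p$, so that the roots are units and the coefficients are integral. Then replace $u(i)$ by $u((p-1)p^2i)$. From now on $|\cdot|$ is the absolute value of $\overline\Q_p$ with $|p|=1/p$, and $\|\cdot\|$ is the supremum norm of sequences on $\N$.

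We now have $\alpha_j=\exp\lambda_j$ for distinct $\lambda_j\in p^3\Z_p$. Each term $u_j(x)=P_j(x)\exp(\lambda_jx)$ is a power series whose coefficient of $x^l$ lies in $p^{2l}\Z_p$. Therefore
\[
 F(x)=\log u(x)
\]
is a power series whose coefficient of $x^l$ lies in $p^l\Z_p$. Put $\Delta=z-1$, the difference operator. Since $\Delta^j$ kills the powers $x^l$ with $l<j$,
\begin{equation}\label{eq:analytic}
 \|\Delta^jF\|\le p^{-j}\qquad(j\ge0).
\end{equation}

Let $E$ be a recurrence over $\overline\Q_p$ whose roots are units, let $\beta$ be a unit, and let $s\ge1$. We write $E_{\beta,s}$ for the sum of those terms of $E$ whose roots are congruent to $\beta$ modulo $p^s$.

\begin{lemma}\label{lem:projection}
If $E$ has order $M$, then $\|E_{\beta,s}\|\le p^{sM}\|E\|$.
\end{lemma}

\begin{proof}
Let $\beta_0,\dots,\beta_{M-1}$ be the zeros, with multiplicity, of the minimal polynomial of $E$. Let $\chi$ be the indicator function of the class of $\beta$ modulo $p^s$. Then $E_{\beta,s}=\Pi E$, where
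\[
 \Pi=\sum_{j<M}\chi[\beta_0,\dots,\beta_j]\prod_{l<j}(z-\beta_l)
\]
is the Hermite interpolation polynomial of $\chi$, in Newton's form. A divided difference of order $j\ge1$ vanishes if all its nodes are congruent modulo $p^s$. Otherwise it is the difference of two divided differences of order $j-1$, divided by the difference of two incongruent nodes. By induction its absolute value is at most $p^{sj}$.
\end{proof}

The next lemma says that $F$ cannot be approximated well by recurrences of small order.

\begin{lemma}\label{lem:approximation}
Let $f\in\overline\Q_p[z]$ be monic of degree $k$, and suppose that all its zeros are units. Then $\|fF\|\ge p^{-C(k+1)\log(k+2)}$, where $C$ does not depend on $f$ or $k$.
\end{lemma}

\begin{proof}
Suppose that $\|fF\|\le p^{-2t}$ for some $t\in\N$. We must show that $t\le C(k+1)\log(k+2)$.

The power series $\Phi=fF$ has integral coefficients, so
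\[
 \Phi(i+p^t)-\Phi(i)\equiv p^t\Phi'(i)\pmod{p^{2t}}.
\]
Hence $\|fF'\|\le p^{-t}$. Let $G$ be the sequence with $fG=0$ and $G(i)=F'(i)$ for $i<k$. It is a recurrence of order at most $k$, and $\|G-F'\|\le p^{-t}$ by induction on $i$. Since $uF'=u'$, the recurrence
\[
 E=uG-u'
\]
satisfies $\|E\|\le p^{-t}$. Its roots are units, and its order is at most $D(k+1)$, where $D$ is the order of $u$.

The $\alpha_j$ generate a torsion-free abelian group. Fix a translation-invariant total order on it, and number the roots so that $\alpha_1<\dots<\alpha_m$. Let $\Gamma_k$ be the set of products of at most $k+1$ ratios $\alpha_j/\alpha_l$. By Theorem~\ref{th:Yu}, there is a positive integer $s\le C\log(k+2)$ such that distinct elements of $\Gamma_k$ are incongruent modulo $p^s$.

The rational function $u_m'/u_m-u_1'/u_1$ takes the value $\lambda_m-\lambda_1\ne0$ at infinity. So we may fix $i_0\in\N$, independently of $f$, at which $u_1$, $u_m$ and this function are all non-zero. Let $\delta>0$ be the absolute value of this function at $i_0$, and put
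\[
 A=\max\bigl(|u_1(i_0)|^{-1},|u_m(i_0)|^{-1}\bigr)\ge1,\qquad
 \varepsilon=p^{sD(k+1)-t},\qquad g(\beta)=G_{\beta,s}(i_0).
\]
Lemma~\ref{lem:projection}, applied to $E$, gives for every unit $\beta$
\begin{equation}\label{eq:convolution}
 \Bigl|\sum_{j=1}^m u_j(i_0)\,g(\beta/\alpha_j)-\sum_{\alpha_j\equiv\beta\ (\mathrm{mod}\ p^s)}u_j'(i_0)\Bigr|\le\varepsilon .
\end{equation}

Take $\beta=\gamma\alpha_m$, where $\gamma\in\Gamma_k$ and $\gamma>1$. The second sum is then empty, because $\gamma$ differs from every $\alpha_j/\alpha_m$. Therefore
\[
 |g(\gamma)|\le A\max\bigl(\varepsilon,|g(\gamma^+)|\bigr)
 \quad\text{for some }\gamma^+=\gamma\alpha_m/\alpha_j\text{ with }j<m .
\]
Start from a ratio $\gamma_0>1$ of two roots, and repeat this step. We obtain $\gamma_0<\gamma_1<\dots<\gamma_k$ in $\Gamma_k$. These $k+1$ elements are pairwise incongruent and $G$ has at most $k$ roots, so $g$ vanishes at one of them. Hence $|g(\gamma_0)|\le A^k\varepsilon$. The same argument, with $\alpha_1$ in place of $\alpha_m$, gives this bound for the ratios $\gamma_0<1$.

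Now take $\beta=\alpha_1$ and $\beta=\alpha_m$ in~\eqref{eq:convolution}. This gives
\[
 \bigl|g(1)-u_j'(i_0)/u_j(i_0)\bigr|\le A^{k+1}\varepsilon\qquad(j=1,m).
\]
Thus $\delta\le A^{k+1}p^{sD(k+1)-t}$, which is the required bound on $t$.
\end{proof}

\begin{proposition}\label{prop:zeros}
There is $C$ with the following property. Let $N\ge2$ and $L=\lceil C\sqrt N\log^2N\rceil$. Let $\varphi\in\Z[z]$ be non-zero, of degree less than $N$, with coefficients in $\{0,\pm1\}$. Then $\varphi F$ does not vanish at all of $0,1,\dots,L-1$.
\end{proposition}

\begin{proof}
Write
\[
 \varphi=\sum_jM_j\Delta^j=\pm\prod_\tau(\Delta-\tau),
\]
where the $\tau\in\overline\Q_p$ are integral and are listed with multiplicity. The $M_j$ are integers between $-N^{j+1}$ and $N^{j+1}$. By Theorem~\ref{th:BEK}, $M_j\ne0$ for some $j\le C\sqrt N$, and then $|M_j|\ge N^{-j-1}$. The Gauss norm of radius $p^{-1/2}$ is multiplicative, so
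\begin{equation}\label{eq:gauss}
 \prod_\tau\max\bigl(|\tau|,p^{-1/2}\bigr)=\max_j|M_j|\,p^{-j/2}\ge p^{-B},\qquad B=C\sqrt N\log N .
\end{equation}

Let $f$ be the product of the factors $\Delta-\tau$ with $|\tau|\le p^{-1/2}$. As a polynomial in $z$ it is monic, and its zeros $1+\tau$ are units. By~\eqref{eq:gauss} its degree is at most $2B$. Expand the inverses of the other factors as geometric series. By~\eqref{eq:gauss} again, we obtain a formal identity
\[
 f=\Bigl(\sum_{j\ge0}a_j\Delta^j\Bigr)\varphi,\qquad |a_j|\le p^{B+j/2}.
\]
It may be applied to $F$, since by~\eqref{eq:analytic} the resulting series converges uniformly. Moreover
\[
 \|\Delta^j\varphi F\|\le\min\bigl(p^{-j},\|\varphi F\|\bigr)\le p^{-j/2}\|\varphi F\|^{1/2}.
\]
Hence $\|fF\|\le p^B\|\varphi F\|^{1/2}$. Lemma~\ref{lem:approximation} now gives $\|\varphi F\|>p^{-L}$, provided that the constant in $L$ is large enough.

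Suppose that $\varphi F$ vanishes at $0,\dots,L-1$. Then the terms with $j<L$ vanish in Newton's formula
\[
 (\varphi F)(i)=\sum_j\binom ij(\Delta^j\varphi F)(0).
\]
By~\eqref{eq:analytic} we get $\|\varphi F\|\le p^{-L}$, a contradiction.
\end{proof}

\subsection{Asymptotics}

\begin{proof}[Proof of Theorem~\ref{th:products}(2)]
We keep the notation of the previous subsection, and take $N$ so large that $L\le N$. Let $\Omega$ be the set of sums $\sum_{i\in J}F(i)$ over all $J\subseteq[0,2N)$. If $\varphi$ has degree less than $N$ and coefficients in $\{0,1\}$, then
\[
 \bigl((\varphi F)(0),\dots,(\varphi F)(L-1)\bigr)\in\Omega^L .
\]
By Proposition~\ref{prop:zeros}, this vector determines $\varphi$. Hence $\#\Omega\ge2^{N/L}$.

We finish with the standard device of a maximal dissociated set. Let $I\subseteq[0,2N)$ be maximal such that the sums of $F$ over the subsets of $I$ are distinct. Then $I$ is independent for $u$. By maximality, every $F(i)$ with $i<2N$ is a combination of the $F(j)$, $j\in I$, with coefficients in $\{0,\pm1\}$. So $\#\Omega\le(4N+1)^{\#I}$, and
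\[
 \#I\ge\rho:=\bigl\lfloor c\sqrt N/\log^3N\bigr\rfloor .
\]
Given a large $n$, take $N=\lfloor c'n^{2/3}\log^2n\rfloor$ with a small constant $c'>0$. Then $2\rho N\le n$ and $\rho\ge c\,n^{1/3}/\log^2n$. The bound follows from~\eqref{eq:independent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
Adjoin the identity matrix to $S$, take $Q(i)=xa^iy$ from Theorem~\ref{th:structure}, and put $b=yx$. Then
\[
 Q(i_1)\cdots Q(i_k)=x\cdot a^{i_1}b\,a^{i_2}b\cdots b\,a^{i_k}\cdot y .
\]
So the words~\eqref{eq:words} of length at most $n$ in $a,b$ take at least $\pi_Q(n)$ values.

In type (F) every finite set is independent, so $\pi_Q(n)\ge\exp(c\sqrt n)$. In type (U) the same bound holds by Proposition~\ref{prop:unipotent}. In type (M) we apply Theorem~\ref{th:products}. The roots of $u$ are eigenvalues of $\Lambda^ra$, so there are at most two of them if $d=2$, and they are real if the eigenvalues of $a$ are. This proves the three bounds. Neither $a$ nor $b$ is the adjoined identity, since cyclic semigroups have at most linear growth.

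For sharpness in (1), take over $\F_p(t)$ the generators
\[
 a=\begin{pmatrix}1&0\\0&t\end{pmatrix},\qquad
 b=\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad ba^ib=(1+t^i)\,b .
\]
An element of length at most $n$ is a power of $a$, or is $\lambda a^iba^j$ with $i,j\le n$, where the scalar $\lambda$ is determined by a partition of an integer at most $n$. So the growth is at most $\exp(C\sqrt n)$. Theorem~\ref{th:products}(1), applied to $1+t^i$, gives the matching lower bound.

For sharpness in (3), take Okni\'nski's semigroup, generated by
\[
 a=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
 b=\begin{pmatrix}1&0\\1&0\end{pmatrix},\qquad ba^ib=(i+1)\,b .
\]
Its elements are unipotent or have rank one, so their eigenvalues are real. The scalars $\lambda$ now correspond to partitions into primes, and the growth order is $[\exp\sqrt{n/\log n}\,]$; see~\cite{LM}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
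The growth function of a homomorphic image of $S$ is at most $\gamma_S$. It therefore violates the bounds of Theorem~\ref{th:gap} for infinitely many $n$.
\end{proof}

\end{document}
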